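\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DG}{\mathit{DG}}
\newcommand{\Mo}{\mathit{Mo}}
\newcommand{\Tri}{\mathit{Tr}}
\newcommand{\grad}{\mathrm{grad}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[HMS via separation of variables]
{Homological mirror symmetry of products of projective spaces
via separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Futaki and Kajiura which
recovers the derived category of $\C P^n$ and of $\C P^m\times\C P^n$
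from weighted Morse homotopy on the moment polytope.
In homogeneous coordinates, both the gradient flow and the symplectic
area split into problems in one variable.
A single elementary integral then defines the mirror functor, shows
where the norm of each mirror section is maximal, and gives the weight
of every gradient tree.
The argument treats any number of projective factors at once, with no
separate cases for identity morphisms or clean intersections.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of homological mirror symmetry for
products of projective spaces, in the form established by Futaki and
Kajiura \cite{FK}.
For a toric manifold $X$, the Strominger-Yau-Zaslow construction
\cite{SYZ,LYZ} turns line bundles into Lagrangian sections of a torus
fibration over the interior of the moment polytope $P$.
Building on Fukaya-Oh \cite{FO} and Kontsevich-Soibelman \cite{KS},
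Futaki and Kajiura define products of intersections of such sections by
counting gradient trees in $P$ with weights.
This gives a category $\Mo_\cE(P)$ for a suitable collection $\cE$ of
line bundles.
Their main result \cite[Theorems 5.3 and 5.10]{FK} concerns the
standard exceptional collections on $\C P^n$ and $\C P^m\times\C P^n$.
It says that $\Mo_\cE(P)$ is $A_\infty$-equivalent to the Dolbeault DG
category of $\cE$, by a functor which sends each generator $V\subset P$
to a section whose norm takes its maximum $1$ exactly over $V$.
Equivalences of this kind were later obtained for other toric surfaces
\cite{FK2,Na1,Na2}, for weighted projective spaces \cite{Ni}, and for a
collection containing the tangent bundle of $\C P^2$ \cite{NS}.
Earlier, Abouzaid \cite{Ab1,Ab2} and Fang \cite{Fa} had proved versions
of mirror symmetry with other models of the symplectic side.
In particular, intersections of linear Lagrangians are matched with
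monomials in \cite{Ab1}.

The only earlier proof of the theorem that we know is the one in
\cite{FK}.
It writes out the sections for $\C P^n$ in an affine chart, locates
their maxima by a direct calculation, and then computes the products
for three distinct objects.
Identity morphisms need an additional argument, and
$\C P^m\times\C P^n$ needs a second proof, in which trees are projected
to the two factors.

We instead use one pair of coordinates on the mirror for every
homogeneous coordinate of $X$.
The variables then separate, and everything reduces to the scalar
equation $\dot s=ks-\alpha$ and the integral of $(ks-\alpha)/2s$.
Each point $p\in P$ is reached from a generator $V$ by exactly one
trajectory.
If $A(p)$ is the area of the strip over this trajectory, the integral
shows that $e^{-A}$ is the norm of a positive multiple of a monomial,
and we take this section as the image of $V$.
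The statement about maxima becomes the positivity of area, and the
compatibility with products becomes the additivity of area.
Thus no function has to be maximized, and identity morphisms, clean
intersections and further factors require no extra step.

The functor we obtain is the one of \cite{FK}.
We also keep two ideas from the proof of \cite[Lemma 5.6]{FK}: the
outgoing edge of a tree is constant, and two proportional sections can
be compared at the root.
Describing the mirror by one cylinder for each homogeneous coordinate
is familiar from Hori-Vafa \cite{HV}, and the diagonal form of the
metric behind (\ref{omega}) is Guillemin's \cite{Gu}.
Producing holomorphic sections from exponentiated areas is the
viewpoint of family Floer theory \cite{Fu,KS}.
Our contribution is to combine these in Lemma \ref{lem:area}, which
replaces the separate computations listed above.
We use the definitions of \cite{FK} but none of its results.

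The plan is the following.
In section \ref{sec:SYZ}, we put the mirror and its Lagrangian sections
into homogeneous coordinates.
In section \ref{sec:Cat}, we recall the two categories to be compared.
In section \ref{sec:HMS}, we prove the $A_\infty$-equivalence for
$X=\C P^{n_1}\times\cdots\times\C P^{n_r}$ and deduce
\[
 \Tri(\Mo_\cE(P))\simeq D^b(coh(X)),
\]
where $\Tri$ denotes the triangulated category of twisted complexes
\cite{BK}.

\section{Torus fibrations and Lagrangian sections}
\label{sec:SYZ}

\subsection{The dual torus fibration in homogeneous coordinates}

Let $X=\C P^{n_1}\times\cdots\times\C P^{n_r}$ with all $n_\nu\ge 1$.
We index its homogeneous coordinates $t_j$ by
$J=J_1\sqcup\cdots\sqcup J_r$, where the block $J_\nu$ has $n_\nu+1$
elements.
For $z\in\R^J$ and $k\in\Z^r$, we set
\[
 \sigma(z):=\Bigl(\sum_{j\in J_\nu}z_j\Bigr)_{\nu=1,\dots,r},\qquad
 k(j):=k_\nu\ \ (j\in J_\nu),\qquad
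 kz:=(k(j)z_j)_{j\in J}.
\]
The functions $u_j:=|t_j|^2/\sum_{i\in J_\nu}|t_i|^2$, $j\in J_\nu$,
map $X$ onto the moment polytope
\[
 P:=\widetilde{B}\cap\R_{\ge 0}^J,\qquad
 \widetilde{B}:=\{u\in\R^J\ |\ \sigma(u)=(1,\dots,1)\}.
\]
Let $B$ be the interior of $P$ in $\widetilde{B}$.

For $\C P^n$, the two affine coordinate systems on $B$ used in
\cite[section 2]{FK} are $x^i=2u_i$ and $x_i=\frac12\log(u_i/u_0)$,
$i=1,\dots,n$, and the metric is $\sum_i dx_i\,dx^i$.
The mirror $\pi:M\to B$ has fiber coordinates $y^i\in\R/2\pi\Z$ and
symplectic form $\omega_M=\sum_i dx_i\wedge dy^i$.
For general $X$, one takes the product of these data.
In each factor we put $\eta_i:=y^i/2\pi$ and
$\eta_0:=-(\eta_1+\cdots+\eta_n)$.
The universal cover of $M$ is then
$\{(u,\eta)\in B\times\R^J\ |\ \sigma(\eta)=0\}$, and substitution
gives
\begin{equation}\label{omega}
 \frac{\omega_M}{2\pi}=\sum_{j\in J}\frac{du_j\wedge d\eta_j}{2u_j}.
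\end{equation}

\subsection{Lagrangian sections and gradient vector fields}

The section $L_a$ mirror to $\cO(a)$, $a\in\Z^r$, is given in the
$\nu$-th factor by $y^i=2\pi a_\nu u_i$ \cite[subsection 3.3]{FK}.
Its lifts to the universal cover are therefore the graphs
\[
 \eta=au-\lambda,\qquad \lambda\in\Z^J,\quad \sigma(\lambda)=a,
\]
and this formula extends them over $\widetilde{B}$.
A lift of $L_b$ minus a lift of $L_a$ has the form
\[
 \xi_\alpha(u):=ku-\alpha,\qquad
 \alpha\in\Z^J,\quad k:=\sigma(\alpha)=b-a.
\]
Note that $\xi_\alpha+\xi_\beta=\xi_{\alpha+\beta}$.

A lift $y=s(x)$ has a potential $f$ with $df=\sum_i s^i\,dx_i$, so
$\grad(f)=\sum_i s^i\,\partial/\partial x^i$.
For the two lifts above, $-\grad(f_a-f_b)$ is thus a constant positive
multiple of $\xi_\alpha$, regarded as a vector field on
$\widetilde{B}$.
We absorb the constant into the time $\tau$.
The gradient flow then consists of the uncoupled equations
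$\dot u_j=k(j)u_j-\alpha_j$.
If $v$ is any zero of $\xi_\alpha$, their solutions are
\begin{equation}\label{flow}
 u_j(\tau)=v_j+e^{k(j)\tau}\bigl(u_j(0)-v_j\bigr),\qquad j\in J.
\end{equation}

\section{The categories on the two sides}
\label{sec:Cat}

Fix $q\in\Z^r$ and let
\[
 \cE:=\{a\in\Z^r\ |\ q_\nu\le a_\nu\le q_\nu+n_\nu
 \text{ for all }\nu\}.
\]
This set indexes the objects $\cO(a)$ on the complex side and the
objects $L_a$ on the symplectic side.

\subsection{The DG category $\DG_\cE(X)$ of line bundles}
\label{ssec:DG}

The morphisms from $\cO(a)$ to $\cO(b)$ in $\DG_\cE(X)$ form the
Dolbeault complex of $\cO(b-a)$, with differential $2\bar\partial$.
They are composed by the wedge product.
The theorems of \cite{FK} are phrased in terms of an isomorphic copy
$\cV'_\cE$ of this category.
It is defined by restricting to the open torus orbit and passing to
unitary frames for the Fubini-Study metrics.
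The absolute value of a morphism of degree zero in $\cV'_\cE$ is
therefore the pointwise Fubini-Study norm $\|\cdot\|$, and we identify
the two categories.
The norm of a monomial $t^\alpha$, $\alpha\in\Z_{\ge0}^J$, is the
continuous function
\begin{equation}\label{norm}
 \|t^\alpha\|(u)=\prod_{\alpha_j>0}u_j^{\alpha_j/2},\qquad u\in P.
\end{equation}

We need two classical facts, the second one only for
Corollary \ref{cor:main}.
\begin{itemize}
\item[(C1)] If $k_\nu\ge -n_\nu$ for all $\nu$, then
$H^i(X,\cO(k))=0$ for $i>0$, and the monomials $t^\alpha$ with
$\alpha\in\Z_{\ge0}^J$ and $\sigma(\alpha)=k$ form a basis of
$H^0(X,\cO(k))$.
This is \cite[Theorem III.5.1]{Ha} with the K\"unneth formula.
\item[(C2)] The bundles $\cO(a)$, $a\in\cE$, in lexicographic order
form a full strongly exceptional collection \cite{Be,Or}.
Hence $\Tri(\DG_\cE(X))\simeq D^b(coh(X))$ by \cite{BK}.
\end{itemize}

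\subsection{The category $\Mo_\cE(P)$ of weighted Morse homotopy}
\label{ssec:Mo}

We state the definition of \cite[subsection 4.5]{FK} in the present
notation.

\medskip
\noindent{\bf Morphisms}\quad
Let $V$ be a connected component of $\pi(L_a\cap L_b)\subset P$.
Some lifts of $L_a$ and $L_b$ meet over $V$, so some $\xi_\alpha$ with
$\sigma(\alpha)=b-a$ vanishes on $V$.
We call $\alpha$ the label of $V$.
For $v\in V$, let $S_v\subset\widetilde{B}$ be the stable manifold of
$\xi_\alpha$ at $v$.
The component $V$ is a \emph{generator}, of degree $\dim S_v$, if some
$v\in V$ lies in the interior of $S_v\cap P$ relative to $S_v$.
The generators form a basis of the graded complex vector space
$\Mo_\cE(P)(L_a,L_b)$.

\medskip
\noindent{\bf Products}\quad
The differential is zero, and the product $m_l$, $l\ge2$, has degree
$2-l$.
All generators will turn out to have degree zero, so we only describe
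$m_2$ in that degree.
Take generators $V$ from $L_a$ to $L_b$ and $V'$ from $L_b$ to $L_c$,
with labels $\alpha$ and $\beta$.
A \emph{gradient tree} $\gamma$ from $(V,V')$ to a generator $V''$
consists of three possibly constant trajectories with a common value at
$\tau=0$:
\begin{itemize}
\item two incoming edges $(-\infty,0]\to P$, which follow $\xi_\alpha$
and $\xi_\beta$ and have limits in $V$ and $V'$, respectively;
\item an outgoing edge $[0,\infty)\to P$, which follows
$\xi_{\alpha+\beta}$ and has its limit in $V''$.
\end{itemize}
Summing over the smooth homotopy classes of such trees, one sets
\[
 m_2(V,V'):=\sum_{V''}\sum_{[\gamma]}e^{-A(\gamma)}\,V''.
\]
Here $A(\gamma)\in[0,\infty]$ is the area, for $\omega_M/2\pi$, of the
disk over $\gamma$.
The sign $+$ and the factor $2\pi$ are the conventions of
\cite[subsection 5.2]{FK}.

\medskip
\noindent{\bf Areas}\quad
The disk is made of one strip for each edge, swept out by the segments
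which join the two relevant lifts in the fibers.
If an edge $\ell$ follows $\xi_\alpha$, the segment over $u$ is a
translate of the vector $\xi_\alpha(u)$.
By (\ref{omega}), the strip has area
\begin{equation}\label{strip}
 \sum_{j\in J}\int_\ell\frac{k(j)u_j-\alpha_j}{2u_j}\,du_j,
 \qquad k=\sigma(\alpha).
\end{equation}
When $u_j$ is constant along $\ell$, the strip projects to a point of
the $(u_j,\eta_j)$-plane, and the $j$-th term is zero.
We read (\ref{strip}) in this way also when the constant is $0$, which
gives the area a meaning for edges in $\partial P$.
This agrees with the extension by continuity used in \cite{FK}; see
Remark \ref{rem:boundary}.

\section{Homological mirror symmetry of
$\C P^{n_1}\times\cdots\times\C P^{n_r}$}
\label{sec:HMS}

\subsection{Generators and the main theorem}

For $\alpha\in\Z^J$, consider the compact convex set
\[
 V_\alpha:=\{u\in P\ |\ \xi_\alpha(u)=0\}.
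\]

\begin{lem}\label{lem:gen}
For $a,b\in\cE$, the map $\alpha\mapsto V_\alpha$ is a bijection from
$\{\alpha\in\Z_{\ge0}^J\ |\ \sigma(\alpha)=b-a\}$ to the set of
generators of $\Mo_\cE(P)(L_a,L_b)$.
At every point $v$ of a generator we have $S_v=\{v\}$, so all
generators have degree zero.
\end{lem}

\begin{proof}
Put $k=b-a$.
A point $u\in P$ lies in $\pi(L_a\cap L_b)$ if and only if
$ku\in\Z^J$.
The components are therefore the nonempty sets $V_\alpha$ with
$\sigma(\alpha)=k$, and these are pairwise disjoint.
For $v\in V_\alpha$, formula (\ref{flow}) gives
\[
 S_v=\{u\in\widetilde{B}\ |\ u_j=v_j\text{ whenever }k(j)\ge0\}.
\]

Suppose that $k_\nu<0$ for some $\nu$.
If $v$ were interior to $S_v\cap P$, then each $j\in J_\nu$ would
satisfy $v_j>0$, so the integer $\alpha_j=k_\nu v_j$ would be at most
$-1$.
Summing over $J_\nu$ gives $k_\nu\le-n_\nu-1$, which is impossible for
$a,b\in\cE$.
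Hence both sets in the statement are empty.

If all $k_\nu\ge0$, then $S_v=\{v\}$ and every component is a
generator.
Moreover, the map $u\mapsto ku$ sends $P$ onto
$\{z\in\R_{\ge0}^J\ |\ \sigma(z)=k\}$.
So $V_\alpha$ is nonempty exactly when $\alpha\in\Z_{\ge0}^J$.
\end{proof}

An $A_\infty$-functor is called \emph{linear} if its higher components
vanish, and an \emph{$A_\infty$-equivalence} if it induces an
equivalence of cohomology categories.
The cases $r=1$ and $r=2$ of the next theorem contain
\cite[Theorems 5.3 and 5.10]{FK}.

\begin{thm}\label{thm:main}
The products make $\Mo_\cE(P)$ a strictly unital $A_\infty$-category,
and there is a linear $A_\infty$-equivalence
\[
 \iota:\Mo_\cE(P)\overset{\sim}{\to}\DG_\cE(X)\cong\cV'_\cE,
 \qquad L_a\mapsto\cO(a),
\]
under which every generator $V$ satisfies
\[
 \max_{p\in P}\|\iota(V)\|(p)=1,\qquad
 V=\{p\in P\ |\ \|\iota(V)\|(p)=1\}.
\]
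\end{thm}

An $A_\infty$-equivalence induces an equivalence on $\Tri$, so (C2)
yields the following.

\begin{cor}\label{cor:main}
The triangulated categories $\Tri(\Mo_\cE(P))$ and $D^b(coh(X))$ are
equivalent. \qed
\end{cor}

\subsection{Areas of strips and the proof of the theorem}

\begin{lem}\label{lem:area}
Let $\alpha\in\Z_{\ge0}^J$.
For each $p\in P$, the trajectory of $\xi_\alpha$ with $u(0)=p$ stays
in $P$ for $\tau\le0$ and tends to a point of $V_\alpha$ as
$\tau\to-\infty$.
The area $A_\alpha(p)$ of the strip over this half-trajectory has the
following properties.
\begin{itemize}
\item[(i)] $A_\alpha(p)\in[0,\infty]$, and $A_\alpha(p)=0$ if and only
if $p\in V_\alpha$.
\item[(ii)] There is a positive multiple $\be_\alpha$ of $t^\alpha$
such that $\|\be_\alpha\|=e^{-A_\alpha}$ on $P$.
\end{itemize}
\end{lem}

\begin{proof}
Put $k=\sigma(\alpha)$, and note that $k(j)=0$ forces $\alpha_j=0$.
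Define $v\in V_\alpha$ by $v_j=\alpha_j/k(j)$ if $k(j)>0$, and by
$v_j=p_j$ if $k(j)=0$.
By (\ref{flow}), each $u_j(\tau)$ moves monotonically from $v_j$ to
$p_j$ as $\tau$ runs from $-\infty$ to $0$.
This proves the first assertion, and (\ref{strip}) becomes
\[
 A_\alpha(p)=\sum_{k(j)>0}\int_{v_j}^{p_j}
 \frac{k(j)s-\alpha_j}{2s}\,ds .
\]
The $j$-th integrand has the sign of $s-v_j$.
So the $j$-th integral is positive, possibly infinite, unless
$p_j=v_j$, in which case it is zero.
This proves (i).

Carrying out the integration, we get
\[
 A_\alpha(p)=\frac12\sum_{j\in J}k(j)(p_j-v_j)
 -\frac12\sum_{\alpha_j>0}\alpha_j\log\frac{p_j}{v_j},
\]
with $\log 0=-\infty$.
The first sum vanishes because $\sigma(p)=\sigma(v)$.
In the second sum, the numbers $v_j=\alpha_j/k(j)$ are positive and do
not depend on $p$.
Comparison with (\ref{norm}) proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
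Set $\iota(V_\alpha):=\be_\alpha$.
By Lemma \ref{lem:gen} and (C1), $\iota$ is an injective
quasi-isomorphism on each space of morphisms.
The two assertions on $\|\iota(V)\|$ follow from
Lemma \ref{lem:area} (i) and (ii).

Let $V_\alpha$ and $V_\beta$ be composable generators.
The outgoing edge of a tree from $(V_\alpha,V_\beta)$ converges to a
zero $p\in V_{\alpha+\beta}$ of $\xi_{\alpha+\beta}$, and it is
constant because $S_p=\{p\}$.
Conversely, by Lemma \ref{lem:area}, each $p\in V_{\alpha+\beta}$ is
the vertex of exactly one tree $\gamma_p$, and
$A(\gamma_p)=A_\alpha(p)+A_\beta(p)$.
These trees depend affinely on $p$, and $V_{\alpha+\beta}$ is nonempty
and convex, so they form exactly one homotopy class.

Since $t^\alpha t^\beta=t^{\alpha+\beta}$, we have
$\be_\alpha\be_\beta=C\,\be_{\alpha+\beta}$ for some constant $C>0$.
Taking norms at any $p\in V_{\alpha+\beta}$, where
$\|\be_{\alpha+\beta}\|=1$, gives
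$C=e^{-A_\alpha(p)-A_\beta(p)}=e^{-A(\gamma_p)}$.
Therefore
\[
 \iota\bigl(m_2(V_\alpha,V_\beta)\bigr)
 =e^{-A(\gamma_p)}\,\be_{\alpha+\beta}
 =\iota(V_\alpha)\,\iota(V_\beta).
\]
As $\iota$ is injective and $\be_0=1$, it follows that $m_2$ is
associative with unit $V_0=P$.
The products $m_l$ with $l\ge3$ have negative degree, so they vanish.
Hence $\Mo_\cE(P)$ is a strictly unital $A_\infty$-category and $\iota$
is a linear $A_\infty$-functor.
It is bijective on objects and a quasi-isomorphism on morphisms, so it
is an $A_\infty$-equivalence.
\end{proof}

\begin{rem}\label{rem:boundary}
By Lemma \ref{lem:area}, $A_\alpha:P\to[0,\infty]$ is continuous,
vanishes on $V_\alpha$, and restricts on $B$ to a primitive of the
one-form in (\ref{strip}).
So the area of a strip over $\partial P$ is the limit of the areas of
strips over $B$.
For $\C P^n$, this identifies $A_\alpha$ with $|f_{ab;I}|/2\pi$, where
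$I=(\alpha_1,\dots,\alpha_n)$ and $f_{ab;I}$ is the potential by which
areas are measured in \cite[subsection 5.2]{FK}.
Also, $\be_\alpha$ is the section $\be_{ab;I}$ of that paper, since
both are the positive multiple of $t^\alpha$ whose norm has maximum
$1$.
\end{rem}

\begin{rem}
The function $2A_\alpha(p)=\sum_{\alpha_j>0}k(j)v_j\log(v_j/p_j)$ is a
weighted sum of relative entropies, and the proof of (i) is the usual
termwise proof of Gibbs' inequality.
The structure constants were not needed above, but they can be read
off.
With $N_\alpha:=\prod_{\alpha_j>0}(\alpha_j/k(j))^{\alpha_j/2}$, where
$k=\sigma(\alpha)$, we have $\be_\alpha=t^\alpha/N_\alpha$ and
\[
 m_2(V_\alpha,V_\beta)
 =\frac{N_{\alpha+\beta}}{N_\alpha N_\beta}\,V_{\alpha+\beta}.
\]
\end{rem}

The same coordinates also give the boundary properties found in
\cite[Propositions 5.8 and 5.13]{FK}.

\begin{prop}
Let $a,b,c\in\cE$.
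Unless $a=b=c$, every gradient tree for $(L_a,L_b,L_c)$ lies in a facet
of $P$.
If $a\ne b$, every generator from $L_a$ to $L_b$ lies in a facet of
$P$.
\end{prop}

\begin{proof}
Let $\alpha,\beta\in\Z_{\ge0}^J$ be the labels of the inputs.
They are not both zero, so $0<c_\nu-a_\nu\le n_\nu$ for some $\nu$.
The $n_\nu+1$ non-negative integers $\alpha_j+\beta_j$, $j\in J_\nu$,
add up to $c_\nu-a_\nu$, so one of them is zero.
For this $j$, the coordinate $u_j$ vanishes on $V_{\alpha+\beta}$, and
on each edge $\dot u_j$ is a constant multiple of $u_j$.
Thus $u_j=0$ on the whole tree.
Taking $b=c$ and $\beta=0$ gives the second assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab1} M.~Abouzaid,
Homogeneous coordinate rings and mirror symmetry for toric varieties,
\emph{Geom. Topol.} 10 (2006), 1097--1156.

\bibitem{Ab2} M.~Abouzaid,
Morse homology, tropical geometry, and homological mirror symmetry for
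toric varieties,
\emph{Selecta Math. (N.S.)} 15 (2009), 189--270.

\bibitem{Be} A.~A.~Beilinson,
Coherent sheaves on $\mathbb{P}^n$ and problems of linear algebra,
\emph{Funct. Anal. Appl.} 12 (1978), 214--216.

\bibitem{BK} A.~I.~Bondal and M.~M.~Kapranov,
Enhanced triangulated categories,
\emph{Math. USSR-Sb.} 70 (1991), 93--107.

\bibitem{Fa} B.~Fang,
Homological mirror symmetry is T-duality for $\mathbb{P}^n$,
\emph{Commun. Number Theory Phys.} 2 (2008), 719--742.

\bibitem{Fu} K.~Fukaya,
Floer homology for families: a progress report,
\emph{Contemp. Math.} 309 (2002), 33--68.

\bibitem{FO} K.~Fukaya and Y.-G.~Oh,
Zero-loop open strings in the cotangent bundle and Morse homotopy,
\emph{Asian J. Math.} 1 (1997), 96--180.

\bibitem{FK} M.~Futaki and H.~Kajiura,
Homological mirror symmetry of $\C P^n$ and their products via Morse
homotopy,
\emph{J. Math. Phys.} 62 (2021), 032307; arXiv:2008.13462.
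Numbers refer to the arXiv version.

\bibitem{FK2} M.~Futaki and H.~Kajiura,
Homological mirror symmetry of $\mathbb{F}_1$ via Morse homotopy,
arXiv:2012.06801.

\bibitem{Gu} V.~Guillemin,
Kaehler structures on toric varieties,
\emph{J. Differential Geom.} 40 (1994), 285--309.

\bibitem{Ha} R.~Hartshorne,
\emph{Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{HV} K.~Hori and C.~Vafa,
Mirror symmetry, arXiv:hep-th/0002222.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman,
Homological mirror symmetry and torus fibrations,
in \emph{Symplectic geometry and mirror symmetry},
World Scientific, 2001, 203--263.

\bibitem{LYZ} N.~C.~Leung, S.-T.~Yau and E.~Zaslow,
From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai
transform,
\emph{Adv. Theor. Math. Phys.} 4 (2000), 1319--1341.

\bibitem{Na1} H.~Nakanishi,
Homological mirror symmetry of toric Fano surfaces via Morse homotopy,
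arXiv:2303.07851.

\bibitem{Na2} H.~Nakanishi,
SYZ mirror of Hirzebruch surface $\mathbb{F}_k$ and Morse homotopy,
arXiv:2312.01329.

\bibitem{NS} H.~Nakanishi and Y.-H.~Suen,
Multi-valued Morse homotopy for the SYZ mirror of the complex
projective plane, arXiv:2605.23404.

\bibitem{Ni} A.~Nishida,
Homological mirror symmetry for weighted projective spaces and Morse
homotopy, arXiv:2412.09018.

\bibitem{Or} D.~O.~Orlov,
Projective bundles, monoidal transformations, and derived categories of
coherent sheaves,
\emph{Russian Acad. Sci. Izv. Math.} 41 (1993), 133--141.

\bibitem{SYZ} A.~Strominger, S.-T.~Yau and E.~Zaslow,
Mirror symmetry is T-duality,
\emph{Nuclear Phys. B} 479 (1996), 243--259.

\end{thebibliography}

\end{document}
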